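\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\W}{\mathbb W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\sP}{\mathsf P}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Law}{Law}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Large deviations for interacting particles in general multiscale environments}
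\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large deviations principle on path space for the empirical measure of weakly interacting diffusions in a rapidly oscillating environment. The number of particles and the frequency of the oscillations may grow at arbitrary relative speeds. For generators with a uniformly elliptic divergence form that is Lipschitz in the measure, the principle follows from the homogenization of a single particle with frozen measure. In locally periodic environments this removes the structural restrictions, the uniqueness hypothesis and the Lions differentiability from a theorem of Bezemek and Spiliopoulos. It also gives a quenched principle in stationary ergodic environments. Two counterexamples show that Lipschitz dependence on the measure cannot be relaxed to any weaker modulus, and that Lipschitz coefficients alone are not enough.
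\end{abstract}

\maketitle

\section{Introduction}

This article establishes a large deviations principle (LDP) for weakly interacting diffusions whose coefficients oscillate on a vanishing scale. The basic example is the system in $\R^d$ studied by Bezemek and Spiliopoulos \cite{BS},
\begin{equation}\label{eq:twoscale}
dX^i_t=\Big[\frac1\epsilon f+b\Big](X^i_t,X^i_t/\epsilon,\mu^N_t)\,dt+\sigma(X^i_t,X^i_t/\epsilon,\mu^N_t)\,dW^i_t,\qquad X^i_0=x^{i,N},
\end{equation}
where $1\le i\le N$, $t\in[0,1]$, the $W^i$ are independent Brownian motions, $\mu^N_t=\frac1N\sum_i\delta_{X^i_t}$, the coefficients are periodic in their second argument, and $\epsilon=\epsilon(N)\to0$. The object of interest is the empirical measure of the paths, $\mu^N=\frac1N\sum_i\delta_{X^i}$.

The main theorem of \cite{BS} (Theorem 3.7 there) gives the large deviations upper bound under that paper's assumptions (A1)--(A6). These include bounded Lipschitz coefficients, ellipticity and centering. In addition, (A4) asks for two derivatives of $f$ and $\sigma$ in $x$ and, in the sense of Lions, in $\mu$, and (A6) asks for ellipticity of the effective diffusion. The matching lower bound is obtained in only two cases. Either $f$ and $\sigma$ do not depend on $x$ (condition (B2)), or $f=0$, $\sigma$ does not oscillate, and a uniqueness property of the controlled limit equation is assumed (conditions (B1) and (C1)).

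We improve this theorem in three ways.
\begin{enumerate}[label=(\arabic*)]
\item The full LDP holds for \eqref{eq:twoscale} without (B1), (B2), (C1) or (A6), without derivatives in $\mu$, and with one derivative of $f$ and $\sigma$ in $x$. The drift $b$ need only be bounded and continuous, so the limiting McKean--Vlasov equation may have several solutions (Theorem \ref{thm:periodic}).
\item Periodicity is not needed. Our main result, Theorem \ref{thm:main}, deduces the LDP from the homogenization of one particle with frozen measure, and assumes no particular pattern of oscillation. It yields a quenched LDP in stationary ergodic environments with no mixing assumption (Theorem \ref{thm:stationary}).
\item One might expect (A4) to be unnecessary altogether. This is false. Moreover, Lipschitz continuity in $\mu$ is the optimal modulus, even when (B2) holds (Theorem \ref{thm:sharp}).
\end{enumerate}

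Without oscillations, the LDP goes back to Dawson and G\"artner \cite{DG} and to Budhiraja, Dupuis and Fischer \cite{BDF}; see \cite{Fi} for the entropy form of the rate function. Chaintron \cite{Ch} treats Lipschitz diffusion coefficients that depend on the state and the measure and may degenerate. Dupuis and Rousset \cite{DR} allow continuous drifts in a joint large time limit, with a diffusion coefficient independent of the measure for the lower bound. For multiscale systems, moderate deviations and homogenization rates are obtained in \cite{BS2,BS3}, and small noise large deviations in \cite{DS,HLY,Sp}, the last of these for one particle in a random environment. Interaction through the fast variables, as in \cite{DGP}, is a different regime. So is the quenched LDP of \cite{Lu}, where the disorder is attached to the particles. We know of no earlier LDP for the joint mean field and homogenization limit in a non-periodic spatial environment.

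As in \cite{BDF,BS}, we use the weak convergence method of \cite{DE}, and the form of our feedback control is adapted from \cite{DS,BS}. The argument differs from that of \cite{BS} in two places. First, we never differentiate a corrector with respect to the measure. We freeze the measure and bound the resulting error by a superexponential estimate of the kind used for hydrodynamic limits \cite{KOV,Qu}. That estimate comes from Davies' method \cite{Da}, applied to the whole system with constants of size $e^{CN}$. Second, in the Laplace upper bound we prescribe the total drift of each particle, by matching the particles with the target law at finitely many times. The limit is then identified by a McKean--Vlasov equation with Lipschitz coefficients.

Section \ref{sec:assumptions} contains the assumptions and Section \ref{sec:results} the results. Section \ref{sec:examples} treats two-scale environments and the counterexamples. Section \ref{sec:limit} studies the controlled particle system. The two Laplace bounds and the compactness of level sets are proved in Sections \ref{sec:lower}--\ref{sec:level}, and Section \ref{sec:conclusion} lists open questions. Appendix \ref{app} puts periodic generators in divergence form.

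\section{Notation, Assumptions, and the Controlled McKean--Vlasov Process}\label{sec:assumptions}

Let $\cX=C([0,1];\R^d)$ and $\cP=\cP(\R^d)$. Spaces of probability measures carry the weak topology and the bounded Lipschitz metric $\rho$. The time marginals of $\theta\in\cP(\cX)$ are denoted by $\theta_t$. For functions of $\mu\in\cP$, \emph{continuous} refers to $\rho$ and \emph{Lipschitz} refers to the Wasserstein distance $\W_2\in[0,\infty]$. A continuous function that is Lipschitz on $\cP_2(\R^d)$ is Lipschitz on $\cP$, as one sees by projecting measures onto large balls. We write $\B_R$ for the open ball of radius $R$ about $0$ in $\R^d$, and $\Ent$ for relative entropy. For a matrix field $a$, put $\sym a=(a+a^\top)/2$ and $(\dv a)_l=\sum_k\partial_ka_{kl}$. The constant $C$ may change from line to line and never depends on $N$.

We consider the general system
\begin{equation}\label{eq:system}
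dX^i_t=\beta^N(X^i_t,\mu^N_t)\,dt+\sigma^N(X^i_t,\mu^N_t)\,dW^i_t,\qquad X^i_0=x^{i,N}.
\end{equation}
Put $A^N=\sigma^N(\sigma^N)^\top$. The generator of one particle with frozen measure $\mu$ is
\[
L^N_\mu=\tfrac12A^N(\cdot,\mu):\nabla^2+\beta^N(\cdot,\mu)\cdot\nabla .
\]
In the following assumptions, $K$ does not depend on $N$.

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The initial points are deterministic, and $\mu^N_0\to\nu_0$ weakly.

\item\label{H2} For each $N$, the drift $\beta^N$ is bounded and continuous. There are continuous scalar, matrix and vector fields $\pi^N,a^N,c^N$ on $\R^d\times\cP$ such that
\[
\sym a^N=\pi^NA^N,\qquad \dv a^N=2\pi^N(\beta^N-c^N),
\]
the second identity holding in distributions for each $\mu$. In other words,
\[
L^N_\mu=\frac1{2\pi^N}\dv(a^N\nabla\,\cdot\,)+c^N\cdot\nabla .
\]
Moreover $K^{-1}\le\pi^N\le K$, $\ \sym a^N\ge K^{-1}\Id$, and $|a^N|+|c^N|\le K$.

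\item\label{H3} The fields $\pi^N$ and $a^N$ are $K$-Lipschitz in $\mu$. If $\mu_n\to\mu$ weakly, then for $g=\pi,a,c$ and every $R$,
\[
\sup_N\sup_{x\in\B_R}|g^N(x,\mu_n)-g^N(x,\mu)|\to0 .
\]

\item\label{H4} There are bounded continuous fields $\bar\beta,\bar D$ on $\R^d\times\cP$, with $\bar D$ symmetric, uniformly positive definite and Lipschitz in $(x,\mu)$, for which the following holds. With $\bar L_\mu=\frac12\bar D(\cdot,\mu):\nabla^2+\bar\beta(\cdot,\mu)\cdot\nabla$,
\[
(1-L^N_\mu)^{-1}g\to(1-\bar L_\mu)^{-1}g\quad\text{in }L^2_{\rm loc}(\R^d),\qquad \mu\in\cP,\ g\in C_c(\R^d).
\]
\end{enumerate}

Here $(1-L)^{-1}g(x)=\E_x\int_0^\infty e^{-t}g(X_t)\,dt$ is the unique bounded solution of $u-Lu=g$ that lies in $W^{2,q}_{\rm loc}$ for all $q<\infty$. So the convergence in \ref{H4} holds whenever the frozen particle converges in law, from every starting point, to the diffusion generated by $\bar L_\mu$. No rate is required. We assume no bound on $\beta^N$ and no modulus of continuity in $x$ that is uniform in $N$.

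\subsection{The Controlled Process}

For fixed $N$, the system \eqref{eq:system} has bounded continuous drift and diffusion matrix and is uniformly elliptic. It therefore has a unique law $P^N$ on $\cX^N$ \cite{SV}. Only this law matters, so we work on $\cX^N$ and take $\sigma^N=(A^N)^{1/2}$. The $W^i$ are then functionals of the coordinate process $\bX=(X^1,\dots,X^N)$. Expectation under $P^N$ is written $\E$.

We use the variational formula and the entropy inequality \cite[Section 1.4]{DE}:
\begin{gather}
-\frac1N\log\E e^{-NF(\mu^N)}=\min_Q\Big\{\E^QF(\mu^N)+\frac1N\Ent(Q|P^N)\Big\},\qquad F\in C_b(\cP(\cX)),\label{eq:gibbs}\\
\E^Q\xi\le\Ent(Q|P^N)+\log\E e^\xi,\qquad \xi\ge0.\label{eq:entineq}
\end{gather}
If $\Ent(Q|P^N)<\infty$, there are progressively measurable controls $u^i$ such that the $W^i-\int_0^\cdot u^i\,dt$ form a $dN$-dimensional $Q$-Brownian motion and
\begin{equation}\label{eq:follmer}
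\Ent(Q|P^N)=\frac12\sum_i\E^Q\int_0^1|u^i_t|^2dt ;
\end{equation}
see \cite{Le}. We write $\cQ_N(\ell)=\{Q:\Ent(Q|P^N)\le\ell N\}$.

With $\bar B=\bar D^{1/2}$, the controlled McKean--Vlasov equation is
\begin{equation}\label{eq:controlled}
dX_t=\big[\bar\beta(X_t,\Law X_t)+\bar B(X_t,\Law X_t)u_t\big]dt+\bar B(X_t,\Law X_t)\,dW_t,\qquad X_0\sim\nu_0 .
\end{equation}
For $\theta\in\cP(\cX)$ define, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:rate}
I(\theta)=\inf\Big\{\frac12\E\int_0^1|u_t|^2dt:\ (X,u,W)\text{ is a weak solution of \eqref{eq:controlled} and }\Law X=\theta\Big\}.
\end{equation}
Let $P^\theta$ be the law of the diffusion with generator $\bar L_{\theta_t}$ started from $\nu_0$. By the control representation of entropy (see \cite{Fi,Le}), $I(\theta)=\Ent(\theta|P^\theta)$ if $\theta_0=\nu_0$, and $I(\theta)=\infty$ otherwise. Our proofs use only \eqref{eq:rate}.

\section{Statement of the Main Results}\label{sec:results}

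\begin{thm}\label{thm:main}
Assume \ref{H1}--\ref{H4}. Then $\{\mu^N\}$ satisfies the LDP on $\cP(\cX)$ with speed $N$ and good rate function $I$. If $1\le p<2$ and $\mu^N_0\to\nu_0$ in $\W_p$, the LDP holds on $(\cP_p(\cX),\W_p)$.
\end{thm}

The proof occupies Sections \ref{sec:limit}--\ref{sec:level}. The restriction $p<2$ is needed already for independent Brownian motions \cite{WWW}.

We next specialize to two scales. Let $\Omega$ be a compact metric space with a continuous action $(T_y)_{y\in\R^d}$ and an ergodic invariant probability measure, whose mean is written $\langle\cdot\rangle$. Call $\omega_0\in\Omega$ \emph{generic} if $G(T_{\cdot/\epsilon}\omega_0)\to\langle G\rangle$ weakly in $L^2_{\rm loc}$ for every $G\in C(\Omega)$. Almost every point is generic, by the ergodic theorem. Every point is generic if the action is uniquely ergodic, as it is for periodic and almost periodic environments. Our assumption is:

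\begin{enumerate}[label=(S)]
\item\label{S} The coefficients $f,b,\sigma$ are bounded and continuous on $\R^d\times\Omega\times\cP$, and $A=\sigma\sigma^\top\ge\lambda\Id$ for some $\lambda>0$. There are bounded continuous fields $\pi\ge\lambda$ and $a$ such that
\[
\langle\pi\rangle=1,\qquad\sym a=\pi A,\qquad \dv_y[a(x,T_y\omega,\mu)]=2(\pi f)(x,T_y\omega,\mu).
\]
Both are Lipschitz in $(x,\mu)$, uniformly in $\omega$, and $\nabla_xa$ exists and is jointly continuous.
\end{enumerate}

Let $D\psi(\omega)=\nabla_y\psi(T_y\omega)|_{y=0}$. Let $C^1(\Omega)$ consist of the continuous $\psi$ with continuous $D\psi$, and let $L^2_{\rm pot}$ be the $L^2$ closure of $\{D\psi:\psi\in C^1(\Omega)\}$. By the Lax--Milgram theorem, there is a unique matrix field $\sP(x,\cdot,\mu)$ such that the columns of $\sP-\Id$ belong to $L^2_{\rm pot}$ and those of $a\sP$ are orthogonal to it. Set
\begin{equation}\label{eq:effective}
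\bar D=\langle\pi\,\sP^\top A\sP\rangle,\qquad
\bar\beta_l=\langle\pi\,(\sP^\top b)_l\rangle+\frac12\sum_{j,k}\langle a_{jk}\,\partial_{x_j}\sP_{kl}\rangle .
\end{equation}

\begin{thm}\label{thm:stationary}
Assume \ref{H1} and \ref{S}. Let $\omega_0$ be generic and let $\epsilon(N)\to0$. Consider \eqref{eq:twoscale} with $T_{X^i_t/\epsilon}\omega_0$ in place of $X^i_t/\epsilon$. Then the conclusions of Theorem \ref{thm:main} hold with the coefficients \eqref{eq:effective}.
\end{thm}

For periodic coefficients, $\pi$ and $a$ can be constructed from the usual centering condition. We assume:

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The coefficients $f,b,\sigma$ are bounded and continuous on $\R^d\times\T^d\times\cP$, the functions $f,\sigma$ are Lipschitz in $(x,y,\mu)$, and $A$ is uniformly positive definite. Moreover $\int_{\T^d}f\pi\,dy=0$, where $\pi(x,\cdot,\mu)$ is the invariant density of $\frac12A:\nabla^2_y+f\cdot\nabla_y$.
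\item\label{P2} The derivatives $\nabla_xf$ and $\nabla_xA$ exist and are jointly continuous. For some $\gamma\in(0,1)$, the map $(x,\mu)\mapsto A(x,\cdot,\mu)\in C^\gamma(\T^d)$ is Lipschitz.
\end{enumerate}

\begin{thm}\label{thm:periodic}
Assume \ref{H1}, \ref{P1} and \ref{P2}, and let $\epsilon(N)\to0$. Then the conclusions of Theorem \ref{thm:main} hold for \eqref{eq:twoscale} with the coefficients \eqref{eq:effective}.
\end{thm}

\begin{proof}
By Proposition \ref{prop:periodic}, \ref{S} holds with $\Omega=\T^d$. Apply Theorem \ref{thm:stationary} with $\omega_0=0$.
\end{proof}

\begin{rem}
Assumptions (A1)--(A5) of \cite{BS} imply \ref{H1}, \ref{P1} and \ref{P2}, and Section \ref{sec:twoscale} shows that (A6) is automatic. In that setting $\sP=(\Id+\nabla_y\Phi)^\top$, where $\Phi$ solves the cell problem of \cite{BS}. Since $2\pi f=\dv_ya$ and $\pi A=\sym a$, an integration by parts gives
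\[
\big\langle\pi\,(f\cdot\nabla_x\Phi_l+A:\nabla_x\nabla_y\Phi_l)\big\rangle=\frac12\sum_{j,k}\langle a_{jk}\,\partial_{x_j}\partial_{y_k}\Phi_l\rangle .
\]
Thus \eqref{eq:effective} are the effective coefficients of \cite{BS}, and $I$ is the rate function of that paper by \cite[Proposition 5.3]{BS}. Hence \cite[Theorem 3.7]{BS} holds in full under (A1)--(A5) alone.
\end{rem}

The last result shows what cannot be removed from Theorem \ref{thm:periodic}.

\begin{thm}\label{thm:sharp}
Let $d=2$, $\sigma=\Id$, $b=0$ and $\nu_0=\delta_0$. There are a bounded, continuous, centered drift $f$, smooth in $(x,y)$ for each $\mu$, a sequence $\epsilon(N)\to0$, and initial data converging in $\W_2$, such that the large deviations upper bound with rate $I$ fails for \eqref{eq:twoscale}. One can arrange either of the following.
\begin{enumerate}[label=(\roman*)]
\item The drift $f$ is Lipschitz in $(x,y,\mu)$. So the only missing hypothesis is the joint continuity of $\nabla_xf$.
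\item The drift $f$ does not depend on $x$, is Lipschitz in $y$, and satisfies $|f(y,\mu)-f(y,\mu')|\le C\varpi(\rho(\mu,\mu'))$. Here $\varpi$ is any prescribed nondecreasing function with $\varpi(r)/r\to\infty$ as $r\downarrow0$.
\end{enumerate}
\end{thm}

Since $\rho\le\W_2$, the modulus in (ii) also holds for $\W_2$.

\section{Examples: Two-Scale Environments and Resonances}\label{sec:examples}

\subsection{Two-Scale Environments}\label{sec:twoscale}

Assumption \ref{S} covers particles in a rough potential. Let $V(x,\omega,\mu)$ be bounded, continuous and Lipschitz in $(x,\mu)$, with $DV$ and $\nabla_xV$ bounded and continuous. For $f=-DV$ and $\sigma=\sqrt2\,\Id$, take $\pi=e^{-V}/\langle e^{-V}\rangle$ and $a=2\pi\,\Id$. The assumption also covers incompressible flows with a bounded skew-symmetric stream matrix $\mathsf S$ of the same regularity: take $\sigma=\Id$, $f=\frac12\dv_y\mathsf S$, $\pi=1$ and $a=\Id+\mathsf S$. In both cases $b$ is any bounded continuous function.

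\begin{proof}[Proof of Theorem \ref{thm:stationary}]
Put $c=b-(\dv_xa)/(2\pi)$, and $g^N(x,\mu)=g(x,T_{x/\epsilon}\omega_0,\mu)$ for $g=\pi,a,c$. The chain rule, justified by mollifying in $y$, gives \ref{H2}. Compactness of $\Omega$ gives \ref{H3}. It remains to check \ref{H4}.

The field $\sP$ is obtained by inverting a uniformly coercive operator on $L^2_{\rm pot}$ that depends linearly on $a\in C(\Omega)$. So $(x,\mu)\mapsto\sP\in L^2(\Omega)$ is bounded, continuous and Lipschitz, and has a bounded, jointly continuous derivative in $x$. This gives the required regularity of $\bar\beta$ and $\bar D$. Since $\langle\sP\rangle=\Id$, Jensen's inequality gives $\bar D\ge\lambda^2\Id$. Let $\bar a=\langle a\sP\rangle=\langle\sP^\top a\sP\rangle$. Then $\sym\bar a=\bar D$, and the product rule shows that
\begin{equation}\label{eq:effdiv}
\bar L_\mu=\tfrac12\dv(\bar a\nabla\,\cdot\,)+\langle\pi\sP^\top c\rangle\cdot\nabla .
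\end{equation}

The convergence of resolvents is the classical two-scale argument \cite{Al,ZP}, which we recall. Fix $\mu$ and $g$. The functions $u^N=(1-L^N_\mu)^{-1}g$ are bounded by $\|g\|_\infty$ and satisfy
\begin{equation}\label{eq:weakform}
\int\Big[\pi^N(u^N-g)\chi+\tfrac12\nabla\chi\cdot a^N\nabla u^N-\chi\,\pi^Nc^N\cdot\nabla u^N\Big]dx=0
\end{equation}
for compactly supported $\chi\in H^1$. Taking $\chi=\varphi^2u^N$ with $\varphi\in C_c^\infty$ shows that they are bounded in $H^1_{\rm loc}$. Along a subsequence, $u^N\to u$ in $L^2_{\rm loc}$. By genericity, separability and the Riesz representation theorem, we may also assume that for some $\Xi\in L^2_{\rm loc}(\R^d;L^2(\Omega))$,
\[
\int\nabla u^N\cdot G(x,T_{x/\epsilon}\omega_0)\,dx\to\int\langle\Xi\cdot G\rangle\,dx,\qquad G\in C_c(\R^d\times\Omega;\R^d).
\]
In particular $\langle\Xi\rangle=\nabla u$.

Now take $\chi=\epsilon\varphi(x)\psi(T_{x/\epsilon}\omega_0)$ with $\psi\in C^1(\Omega)$. The identity $\int(\partial_ku^N\partial_l\chi-\partial_lu^N\partial_k\chi)=0$ shows in the limit that $\Xi(x,\cdot)$ is curl-free for almost every $x$. By ergodicity, a curl-free field of mean zero belongs to $L^2_{\rm pot}$ \cite[Chapter 7]{JKO}. The same $\chi$ in \eqref{eq:weakform} shows that $a\Xi\perp L^2_{\rm pot}$. Hence $\Xi=\sP\nabla u$. Finally, $\chi=\varphi$ in \eqref{eq:weakform} and \eqref{eq:effdiv} give $u-\bar L_\mu u=g$ weakly. As $u$ is bounded and $\bar a$ is $C^1$ in $x$, elliptic regularity identifies $u$ with $(1-\bar L_\mu)^{-1}g$.
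\end{proof}

\subsection{Resonances}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $h(s)=\cos(2\pi s)$, $\ \mathsf e=(1,0)$ and $m(\mu)=\int\sin z_2\,\mu(dz)$. Let $\delta_k=16^{-k}$ and $N_k=\delta_k^{-3}$. Fix $\chi\in C_c^\infty((1/4,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/2,2]$. For numbers $0<\epsilon_k\le\delta_k/N_k$ to be chosen, put
\[
f(x,y,\mu)=\mathsf e\,h(y_1)\sum_{k\ge1}\chi\Big(\frac{m(\mu)}{\delta_k}\Big)g_k(x,\mu),\qquad
g_k=\begin{cases}\epsilon_k\,h(x_1/\epsilon_k)&\text{in case (i)},\\[2pt] N_k\epsilon_k\int h(z_1/\epsilon_k)\,\mu(dz)&\text{in case (ii)}.\end{cases}
\]
At most one term is nonzero for each $\mu$, and $|g_k|\le\delta_k$. So $f$ is continuous and $|f|\le4|m(\mu)|$. It is centered because it is a gradient in $y$.

In case (i) the terms are uniformly Lipschitz, and hence $f$ is Lipschitz. In case (ii) the $k$th term has modulus $CN_k\min(r,\epsilon_k)$ with respect to $\rho$. This is at most $C\varpi(r)$ if $\epsilon_k$ is so small that $\varpi(r)\ge N_kr$ on $(0,\epsilon_k]$.

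For $N_k\le N<N_{k+1}$, let $\epsilon(N)=\epsilon_k$ and $x^{i,N}=(0,\delta_k)$. We consider $N=N_k$. The second coordinates are independent Brownian motions, so $e^{t/2}m(\mu^N_t)$ is a martingale that starts at $\sin\delta_k$ and has variance $O(\delta_k^3)$. By Doob's inequality, with probability tending to one, $m(\mu^N_t)/\delta_k\in[1/2,2]$ for all $t\le1$. On that event, the vector of first coordinates agrees with the solution of $d\mathbf Z=\mathbf F(\mathbf Z/\epsilon_k)\,dt+d\mathbf W$, $\mathbf Z_0=0$, where
\[
F_i(\mathbf y)=h(y_i)^2\quad\text{in case (i)},\qquad F_i(\mathbf y)=h(y_i)\sum_jh(y_j)\quad\text{in case (ii)}.
\]
Each $F_i$ is smooth on $\T^N$ and has mean $1/2$. Solve $\frac12\Delta\psi_i=F_i-\frac12$ and apply It\^o's formula to $\epsilon_k^2\psi_i(\mathbf Z/\epsilon_k)$. This bounds $\E\sup_t|Z^i_t-W^i_t-t/2|$ by $\epsilon_k$ times a number depending only on $N_k$. We choose $\epsilon_k$ to make the bound at most $1/k$. Then $\mu^{N_k}$ converges in probability to the law $\theta^+$ of a planar Brownian motion with drift $\mathsf e/2$.

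On the other hand, for fixed $\mu$ we can take $a=\pi\,\Id=\Id+O(|m(\mu)|)$ in \eqref{eq:effective}. The field $\nabla_x\sP$ has mean zero and is uniformly bounded in $L^2$, because $\nabla_xf$ is bounded. Hence
\[
|\bar\beta(x,\mu)|+|\bar D(x,\mu)-\Id|\le C|m(\mu)| .
\]
Suppose that $\theta^n\to\theta^+$ and $I(\theta^n)\to0$. Since $m(\theta^+_t)=0$, we have $\sup_t|m(\theta^n_t)|\to0$. By \eqref{eq:controlled}, $\theta^n$ then converges to Wiener measure, a contradiction. So $I$ is bounded away from zero on a closed ball about $\theta^+$, although $\mu^{N_k}$ lies in that ball with probability tending to one.
\end{proof}

\section{Limiting Behavior of the Controlled Empirical Measure}\label{sec:limit}

In Sections \ref{sec:limit}--\ref{sec:level} we assume \ref{H1}--\ref{H4}. For $\bx=(x_1,\dots,x_N)\in\R^{dN}$, let $\mu_\bx$ be its empirical measure and $\bx_{-i}=(x_j)_{j\ne i}$. For a function $g$ on $\R^d\times\cP$, write $g_i(\bx)=g(x_i,\mu_\bx)$ and omit the superscript $N$. Inside time integrals, $g_i$ is evaluated at $\bX_s$. Note that
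\begin{equation}\label{eq:W2}
\W_2(\mu_\bx,\mu_{\bx'})\le N^{-1/2}|\bx-\bx'| .
\end{equation}

\subsection{Exponential Estimates and Tightness}

We first compare the system with a diffusion in divergence form on $\R^{dN}$. Put
\[
\Pi=\prod_j\pi_j,\qquad \Pi_i=\Pi/\pi_i,\qquad \mathbf a=\operatorname{diag}(a_1/\pi_1,\dots,a_N/\pi_N).
\]
The operator norm and the ellipticity constant of $\mathbf a$ are controlled uniformly in $N$.

\begin{lem}\label{lem:reference}
In distributions, both on $\R^{dN}$ and for each fixed $\bx_{-i}$,
\begin{equation}\label{eq:chain}
\dv_ia_i=2\pi_i(\beta_i-c_i)+r_i,\qquad\text{where }|r_i|\le CN^{-1/2}.
\end{equation}
The function $\Pi_i$ is Lipschitz in $x_i$, and almost everywhere
\begin{equation}\label{eq:logPi}
\sum_i|\nabla_i\log\Pi_i|^2\le CN .
\end{equation}
The operator $\mathcal G=(2\Pi)^{-1}\dv(\Pi\,\mathbf a\nabla\,\cdot\,)$ generates a diffusion. If it is started at $(x^{i,N})_i$, its expectation $\tilde\E$ satisfies
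\begin{equation}\label{eq:comparison}
\E e^\xi\le e^{CN}\big(\tilde\E e^{2\xi}\big)^{1/2}
\end{equation}
for every measurable $\xi:\cX^N\to\R$.
\end{lem}

\begin{proof}
Let $a^\delta$ be the mollification of $a^N$ in $x$. It is still $K$-Lipschitz in $\mu$. By \eqref{eq:W2}, the gradient of $x_i\mapsto a^\delta(x_i,\mu_\bx)$ differs from $(\nabla_xa^\delta)(x_i,\mu_\bx)$ by at most $CN^{-1/2}$. As $\delta\to0$, we have $a^\delta\to a^N$ and $\dv a^\delta\to2\pi^N(\beta^N-c^N)$ pointwise and boundedly. This proves \eqref{eq:chain}.

For fixed $x_j$, the function $\log\pi_j$ is $CN^{-1/2}$-Lipschitz in $\bx_{-j}$. So the vector $(\mathbf 1_{i\ne j}\nabla_i\log\pi_j)_i\in\R^{dN}$ has norm at most $CN^{-1/2}$. Summing these vectors over $j$ gives \eqref{eq:logPi}.

By the product rule,
\[
\mathcal G=\sum_i\Big[\tfrac12A_i:\nabla_i^2+(\beta_i-e_i)\cdot\nabla_i\Big],\qquad e_i=c_i-\frac{r_i+a_i^\top\nabla_i\log\Pi_i}{2\pi_i}.
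\]
Choose Borel versions with $\sum_i|e_i|^2\le CN$ everywhere. By Girsanov's theorem the martingale problem for $\mathcal G$ is well posed, and the density of $P^N$ with respect to its solution has second moment at most $e^{CN}$. The Cauchy--Schwarz inequality gives \eqref{eq:comparison}.
\end{proof}

The weight $\Pi$ is not a product of one-particle weights. Nevertheless, \eqref{eq:logPi} lets us pass from one-particle inequalities to $N$-particle inequalities. Let $\mathcal E(G)=\int|\nabla G|^2\Pi\,d\bx$. For a bounded Borel function $V$ on $\R^{dN}$, define
\[
\|V\|_{*,i}=\sup_{\bx_{-i}}\ \sup_{\|g\|_{H^1(\R^d)}\le1}\Big|\int_{\R^d}\pi_i(\bx)V(\bx)\,g(x_i)^2\,dx_i\Big| .
\]

\begin{lem}\label{lem:tensor}
Let $G\in H^1(\R^{dN})$ be bounded and compactly supported, with $\int G^2\Pi=1$. Then, for bounded Borel $V_1,\dots,V_N$ and $0<\eta\le1$,
\begin{align}
\int\sum_iV_i\,G^2\Pi&\le C\max_i\|V_i\|_{*,i}\,\big(\mathcal E(G)+N\big),\label{eq:form}\\
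\int G^2\log G^2\;\Pi&\le\eta\,\mathcal E(G)+N\Big(C-\frac d2\log\eta\Big).\label{eq:LSI}
\end{align}
\end{lem}

\begin{proof}
Put $G_i=G\sqrt{\Pi_i}$, so that $G^2\Pi=G_i^2\pi_i$. By \eqref{eq:logPi},
\begin{equation}\label{eq:sumH1}
\sum_i\int\big(G_i^2+|\nabla_iG_i|^2\big)\,d\bx\le C\big(\mathcal E(G)+N\big).
\end{equation}
Integrating the $i$th term of \eqref{eq:form} first in $x_i$ proves that inequality.

For \eqref{eq:LSI}, fix $\bx_{-i}$ and let $g\in H^1(\R^d)$ satisfy $\int g^2\pi_i\,dx_i=1$. Jensen's inequality and the Gagliardo--Nirenberg inequality $\int|g|^{2+4/d}\le C\|\nabla g\|_2^2\|g\|_2^{4/d}$ give
\[
\int g^2\pi_i\log(g^2\pi_i)\le\frac d2\log\int(g^2\pi_i)^{1+2/d}\le\frac d2\log\big(C\|\nabla g\|_2^2\big)\le\eta\|\nabla g\|_2^2+C-\frac d2\log\eta .
\]
We apply this to the conditional densities $\varrho(x_i|\bx_{-i})$ of $\varrho=G^2\Pi$. By the chain rule for entropy, and because conditioning decreases differential entropy,
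\[
\int\varrho\log\varrho\le\sum_i\int\varrho\log\varrho(x_i|\bx_{-i})\le\eta\sum_i\int|\nabla_iG_i|^2+N\Big(C-\frac d2\log\eta\Big).
\]
Now use \eqref{eq:sumH1} and $|\log\Pi|\le CN$, and replace $\eta$ by $\eta/C$.
\end{proof}

The next estimate controls both the increments of the particles and their oscillating additive functionals.

\begin{prop}\label{prop:FK}
There is $\kappa_0>0$, independent of $N$, with the following property. Let $0=t_0<t_1<\dots<t_n\le1$. For $0\le k<n$, let $\alpha^k\in\R^{dN}$, and let $V^k_i$ be bounded Borel functions with $V^0_i=0$ and $\|V^k_i\|_{*,i}\le\kappa_0$. Then
\[
\log\E\exp\sum_k\Big[\alpha^k\cdot(\bX_{t_{k+1}}-\bX_{t_k})+\sum_i\int_{t_k}^{t_{k+1}}V^k_i(\bX_s)\,ds\Big]\le CN\log\frac e{t_1}+C\sum_k(t_{k+1}-t_k)|\alpha^k|^2 .
\]
The constant $C$ depends only on $d$ and $K$.
\end{prop}

\begin{proof}
By \eqref{eq:comparison}, it suffices to prove this for $\tilde\E$ and then to halve $\kappa_0$. By monotone convergence, we may kill the process when it leaves a large ball $O\subset\R^{dN}$, provided the constants do not depend on $O$. For smooth $\psi$ and bounded Borel $V$, set
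\[
\mathcal T^{\psi,V}_tF(\bx)=\tilde\E_\bx\Big[e^{\psi(\bX_t)-\psi(\bx)+\int_0^tV(\bX_s)ds}F(\bX_t);\ \bX_s\in O\text{ for all }s\le t\Big].
\]
Let $0\le F\in C_c^\infty(O)$. The coefficients of $\mathcal G$ are bounded and its leading coefficients are continuous. By \cite[Theorem IV.9.1]{LSU} and the It\^o--Krylov formula, $F_t=\mathcal T^{\psi,V}_tF$ is the solution of
\[
\partial_tF_t=e^{-\psi}\mathcal G(e^\psi F_t)+VF_t
\]
with zero boundary values, and it is of class $W^{1,2}_q$ for every $q<\infty$.

Write $\|\cdot\|_p$ for the norm of $L^p(\Pi\,d\bx)$. For $p\ge2$ and $G=(F_t/\|F_t\|_p)^{p/2}$, integration by parts and Young's inequality give
\begin{align}
\|F_t\|_p^{-p}\int F_t^{p-1}\partial_tF_t\;\Pi
&=-\frac12\int\Big(\frac{2(p-1)}p\nabla G-G\nabla\psi\Big)\cdot\mathbf a\Big(\frac2p\nabla G+G\nabla\psi\Big)\Pi+\int VG^2\Pi\notag\\
&\le-\frac\kappa p\,\mathcal E(G)+Cp\|\nabla\psi\|_\infty^2+\int VG^2\Pi ,\label{eq:energy}
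\end{align}
where $\kappa\in(0,1/2]$ depends only on $K$.

First take $p=2$ and $V=V^k:=\sum_iV^k_i$. If $\kappa_0$ is small enough, \eqref{eq:form} and \eqref{eq:energy} yield
\begin{equation}\label{eq:22}
\|\mathcal T^{\psi,V^k}_tF\|_2\le e^{Ct(N+\|\nabla\psi\|_\infty^2)}\|F\|_2 .
\end{equation}

Next take $V=0$, fix $t\le1$, and let $p=p(s)=2(1-s/t)^{-1/2}$ for $s<t$. We use \eqref{eq:energy} at time $s$, and then \eqref{eq:LSI} with $\eta=\kappa p/p'=8\kappa t/p^2\le1$. This gives
\begin{align*}
\frac d{ds}\log\|F_s\|_{p(s)}&\le\frac{p'}{p^2}\int G^2\log G^2\;\Pi-\frac\kappa p\,\mathcal E(G)+Cp\|\nabla\psi\|_\infty^2\\
&\le\frac{p'}{p^2}\,N\Big(C-\frac d2\log\frac{8\kappa t}{p^2}\Big)+Cp\|\nabla\psi\|_\infty^2 .
\end{align*}
Since $\int_0^tp\,ds=4t$ and $F_s(\bx)$ is jointly continuous, integration gives
\begin{equation}\label{eq:2inf}
\sup_\bx\mathcal T^{\psi,0}_tF(\bx)\le t^{-Nd/4}e^{CN+Ct\|\nabla\psi\|^2_\infty}\|F\|_2 .
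\end{equation}
In particular the transition kernels are absolutely continuous. So \eqref{eq:22} and \eqref{eq:2inf} extend to all nonnegative Borel $F$.

Finally, let $\chi(\bx)=\sum_i(1+|x_i-x^{i,N}|^2)^{1/2}$ and $\psi_k(\bx)=\alpha^k\cdot\bx+\chi(\bx)$. By the Markov property, the expectation to be estimated equals
\[
e^{\chi(\bX_0)}\Big(\mathcal T^{\psi_0,0}_{t_1}\,\mathcal T^{\psi_1,V^1}_{t_2-t_1}\cdots\mathcal T^{\psi_{n-1},V^{n-1}}_{t_n-t_{n-1}}e^{-\chi}\Big)(\bX_0).
\]
Apply \eqref{eq:2inf} to the first operator and \eqref{eq:22} to the others. The claim follows from $\chi(\bX_0)=N$, $\ |\nabla\chi|^2\le N$ and $\|e^{-\chi}\|_2\le e^{CN}$.
\end{proof}

Let $[\phi]$ denote the $\frac14$-H\"older seminorm of $\phi\in\cX$.

\begin{cor}\label{cor:tight}
There is $\kappa_1>0$ such that $\E\exp\big(\kappa_1\sum_i[X^i]^2\big)\le e^{CN}$. Consequently
\begin{equation}\label{eq:holder}
\E^Q\int[\phi]^2\,\mu^N(d\phi)\le C(1+\ell),\qquad Q\in\cQ_N(\ell).
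\end{equation}
\end{cor}

\begin{proof}
Fix $n\ge0$. For each $i$, choose a coordinate of $X^i$ and a dyadic interval of length $2^{-n}$. Let $2^{-n/2}\xi_i$ be the corresponding increment. Proposition \ref{prop:FK} gives $\E e^{s\cdot\xi}\le e^{CN(n+1)+C|s|^2}$ for $s\in\R^N$. Integrating $s$ against a centered Gaussian with small variance gives $\E e^{\kappa_2|\xi|^2}\le e^{CN(n+1)}$ for some fixed $\kappa_2>0$.

Let $D^i_n$ be the largest absolute value of such an increment of $X^i$. Summing over the $(d2^n)^N$ choices, we get
\[
\E\exp\Big(\kappa_2\,2^n\sum_i(D^i_n)^2\Big)\le e^{CN(n+1)} .
\]
By dyadic chaining, $[X^i]\le C\sum_n2^{n/4}D^i_n$, so $[X^i]^2\le C\sum_n2^{-n/4}\,2^n(D^i_n)^2$. H\"older's inequality with weights proportional to $2^{-n/4}$ proves the first claim. The second follows from \eqref{eq:entineq}.
\end{proof}

We shall use the sets
\[
\cK_\Lambda=\Big\{\theta\in\cP(\cX):\ \theta_0\in\{\nu_0,\mu^1_0,\mu^2_0,\dots\},\ \int[\phi]^2\,\theta(d\phi)\le\Lambda\Big\}.
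\]
They are compact by \ref{H1} and the Arzel\`a--Ascoli theorem.

\subsection{Martingale Approximation}

We now construct approximate coordinates for a frozen measure $\nu$. They remain good coordinates, in the norms $\|\cdot\|_{*,i}$, as long as the empirical measure stays near $\nu$.

Let $\mu^i_\bx$ be the empirical measure of $\bx$ with $x_i$ replaced by $0$. It does not depend on $x_i$, and $\rho(\mu^i_\bx,\mu_\bx)\le2/N$. Given $R$, fix $\zeta\in C_c^\infty(\B_{R+1})$ with $\zeta=1$ on $\B_R$.

\begin{lem}\label{lem:corrector}
Let $\mathcal C\subset\cP$ be compact and let $R,\eta>0$. There is $r>0$ such that for each $\nu\in\mathcal C$ there are smooth maps $w=w^N_\nu:\R^d\to\R^d$ with the following properties. They converge to the identity uniformly on $\B_{R+1}$. For all large $N$ and all $i$, each scalar entry of
\[
V^\nu_i(\bx)=\mathbf 1_{\{\rho(\mu^i_\bx,\nu)\le3r\}}\,\zeta(x_i)^2\Big(L^N_{\mu_\bx}w(x_i)-\bar\beta_i,\ \ \nabla w(x_i)\,A_i\,\nabla w(x_i)^\top-\bar D_i\Big)
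\]
has $\|\cdot\|_{*,i}$-norm at most $\eta$.
\end{lem}

\begin{proof}
Fix $\nu$, and write $L,A,\pi,a,c,\bar L,\bar\beta,\bar D$ for the objects frozen at $\nu$. Norms and integrals are over $\B_{R+1}$, and $q=d+1$. Since multiplication by $\zeta$ is bounded on $H^1$, it suffices to test against $g^2$ with $g\in H^1_0(\B_{R+1})$ and $\|g\|_{H^1}\le1$. All bounds below are uniform in $g$, and $C_R$ does not depend on $\nu$. By Sobolev's inequality, $\int|v|g^2\le C\|v\|_{L^q}$.

\emph{Step 1: construction.} For $\phi\in C_c^\infty(\R^d)$, let $u^N=(1-L)^{-1}(\phi-\bar L\phi)$. These functions are uniformly bounded, and they converge to $\phi$ in $L^2_{\rm loc}$ by \ref{H4}. By \ref{H2} and the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}, they are locally equicontinuous. So the convergence is locally uniform. Also $Lu^N-\bar L\phi=u^N-\phi$. Since $u^N\in W^{2,q}_{\rm loc}$, mollifying it on a sufficiently small scale gives smooth functions $\phi^N$ with
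\[
\|\phi^N-\phi\|_{L^\infty}+\|L\phi^N-\bar L\phi\|_{L^q}\to0 .
\]
Let $w_k$ and $w_{kl}$ be the functions so obtained when $\phi$ agrees on $\B_{R+1}$ with the $k$th coordinate, and with the product of the $k$th and $l$th coordinates, respectively. Put $w=(w_k)_{k\le d}$. Then
\begin{equation}\label{eq:frozendrift}
\int\pi\,(Lw-\bar\beta)\,g^2\to0 .
\end{equation}

\emph{Step 2: the frozen quadratic variation.} For smooth $z$, multiply $\pi Lz$ by $zg^2$ and integrate by parts. Young's inequality gives
\begin{equation}\label{eq:cacc}
\int|\nabla z|^2g^2\le C\|z\|_{L^\infty}\int|Lz|\,g^2+C\|z\|_{L^\infty}^2 .
\end{equation}
With $z=w_k$ we obtain, for large $N$,
\begin{equation}\label{eq:gradw}
\int|\nabla w|^2g^2\le C_R .
\end{equation}
Now take $z=w_kw_l-w_{kl}$. Then $z\to0$ uniformly, and
\[
Lz-(\nabla w_k\cdot A\nabla w_l-\bar D_{kl})\to0\quad\text{in }L^q .
\]
By \eqref{eq:cacc} and \eqref{eq:gradw}, $\int|\nabla z|^2g^2\to0$. Therefore
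\[
\int\pi(Lz)g^2=-\int g\,\nabla g\cdot a\nabla z+\int\pi g^2\,c\cdot\nabla z\to0,
\]
and so
\begin{equation}\label{eq:frozenqv}
\int\pi\,(\nabla w\,A\,\nabla w^\top-\bar D)\,g^2\to0 .
\end{equation}

\emph{Step 3: releasing the measure.} Let $\eta'>0$. By \ref{H3}, continuity and compactness of $\mathcal C$, we can choose $r$ with the following property. If $\nu\in\mathcal C$ and $\rho(\mu,\nu)\le4r$, then the values of $\pi^N,a^N,c^N,\bar\beta,\bar D$ at $(x,\mu)$ and at $(x,\nu)$ differ by at most $\eta'$, for all $N$ and all $x\in\B_{R+1}$.

Let $N\ge2/r$ and fix $\bx_{-i}$ for which the indicator equals one. Then $\rho(\mu_\bx,\nu)\le4r$ for every $x_i$. By \eqref{eq:chain}, as functions of $x_i$,
\[
\pi_iL^N_{\mu_\bx}w_k-\pi Lw_k=\tfrac12\dv\big((a_i-a)\nabla w_k\big)+\big(\pi_ic_i-\pi c-\tfrac12r_i\big)\cdot\nabla w_k .
\]
Integrate against $g^2$, integrate by parts in the first term, and use \eqref{eq:gradw}. The result is at most $C_R(\eta'+N^{-1/2})$ in absolute value. The remaining differences are $\pi_i\bar\beta_i-\pi\bar\beta$, $\ \pi_i\bar D_i-\pi\bar D$ and $\nabla w\,\sym(a_i-a)\nabla w^\top$. They contribute at most $C_R\eta'$. Taking $\eta'$ small and using \eqref{eq:frozendrift} and \eqref{eq:frozenqv} completes the proof.
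\end{proof}

For an array $\xi=(\xi^{i,N})_{i\le N}$ of random variables, set
\[
\|\xi\|_{N,\ell}=\sup_{Q\in\cQ_N(\ell)}\frac1N\sum_i\E^Q\big[1\wedge|\xi^{i,N}|\big].
\]
Call the array \emph{negligible} if $\|\xi\|_{N,\ell}\to0$ as $N\to\infty$ for every $\ell$.

\begin{prop}\label{prop:martingale}
There are progressively measurable matrix processes $\Sigma^i=\Sigma^{i,N}$ on $\cX^N$, with $\int_0^1|\Sigma^i_s|^2ds\le C$, such that the following holds. Define
\[
Y^i_t=X^i_t-X^i_0-\int_0^t\bar\beta_i\,ds-\int_0^t\Sigma^i_s\,dW^i_s,\qquad S^i_t=\int_0^t\big(\Sigma^i_s(\Sigma^i_s)^\top-\bar D_i\big)\,ds .
\]
Then $\sup_t|S^i_t|$ is negligible, and $Y^i_t$ is negligible for each $t$.
\end{prop}

\begin{proof}
Fix $\ell$ and $\delta\in(0,1)$. We first construct processes $\Sigma^i$, bounded for each $N$, such that
\begin{equation}\label{eq:goal}
\limsup_N\ \sup_t\big(\|Y_t\|_{N,\ell}+\|S_t\|_{N,\ell}\big)\le C\delta,
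\end{equation}
with $C$ independent of $\ell$ and $\delta$.

By \eqref{eq:holder} and \ref{H1}, there are $\Lambda$, $R$ and $0<\tau\le\delta$ such that, for all $N$ and $Q\in\cQ_N(\ell)$,
\begin{equation}\label{eq:localize}
Q(\mu^N\notin\cK_\Lambda)+\frac1N\sum_iQ\big(\|X^i\|_\infty\ge R\big)+\frac1N\sum_i\E^Q\sup_{t\le\tau}|X^i_t-X^i_0|\le\delta .
\end{equation}
Apply Lemma \ref{lem:corrector} with the compact set $\mathcal C=\{\theta_t:\theta\in\cK_\Lambda,\ t\le1\}$ and with
\[
\eta=\frac{\delta}{\ell+\log(e/\tau)} .
\]
Let $\mathcal N\subset\mathcal C$ be a finite $r$-net. Choose a partition $\tau=t_1<\dots<t_n=1$ with $\Lambda^{1/2}(t_{k+1}-t_k)^{1/4}\le r$. None of these choices depends on $N$. Let $\hat\nu^k$ be the first point of $\mathcal N$ nearest to $\mu^N_{t_k}$. Set $\Sigma^i_s=0$ for $s<\tau$, and
\[
\Sigma^i_s=\zeta(X^i_s)\,\nabla w^N_{\hat\nu^k}(X^i_s)\,\sigma^N(X^i_s,\mu^N_s),\qquad t_k\le s<t_{k+1}.
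\]

For a deterministic sequence $\vec\nu\in\mathcal N^{n-1}$, put
\[
Z^i_t(\vec\nu)=\sum_{k=1}^{n-1}\int_{t_k\wedge t}^{t_{k+1}\wedge t}V^{\nu^k}_i(\bX_s)\,ds .
\]
Let $Z'^{\,i}_t(\vec\nu)$ be a fixed scalar entry of $Z^i_t(\vec\nu)$. Apply Proposition \ref{prop:FK} with $\alpha^k=0$ to the corresponding entries of $\pm(\kappa_0/\eta)V^{\nu^k}_i$, with one sign for each $i$. Sum over the $2^N$ choices of signs and over the finitely many $\vec\nu$. For large $N$, uniformly in $t$, this gives
\[
\E\exp\Big(\frac{\kappa_0}\eta\max_{\vec\nu}\sum_i|Z'^{\,i}_t(\vec\nu)|\Big)\le e^{CN\log(e/\tau)} .
\]
By \eqref{eq:entineq} and the choice of $\eta$,
\begin{equation}\label{eq:Zsmall}
\frac1N\sum_i\E^Q|Z^i_t(\hat\nu)|\le C\delta,\qquad Q\in\cQ_N(\ell).
\end{equation}

Consider the event $\{\mu^N\in\cK_\Lambda,\ \|X^i\|_\infty<R\}$. There $\rho(\mu^N_s,\hat\nu^k)\le2r$ for $s\in[t_k,t_{k+1}]$. So for $N\ge2/r$, both cutoffs in $V^{\hat\nu^k}_i(\bX_s)$ equal one. Apply It\^o's formula to $w^N_{\hat\nu^k}(X^i_s)$ on each interval of the partition. On this event we obtain
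\[
|Y^i_t|+|S^i_t|\le|X^i_{t\wedge\tau}-X^i_0|+C\tau+C|Z^i_t(\hat\nu)|+2n\max_{\nu\in\mathcal N}\sup_{x\in\B_R}|w^N_\nu(x)-x| .
\]
The last term tends to zero. Together with \eqref{eq:localize} and \eqref{eq:Zsmall}, this proves \eqref{eq:goal}.

Now let $\ell\to\infty$ and $\delta\to0$ slowly with $N$. We obtain processes for which $Y^i_t$ and $S^i_t$ are negligible for every $t$. The matrix $\int_0^t\Sigma^i(\Sigma^i)^\top ds$ is nondecreasing in $t$, and $\bar D$ is bounded. Hence $\sup_t|S^i_t|\le C\max_{k\le j}|S^i_{k/j}|+C/j$ for every $j$, and the supremum is negligible.

Finally, set $\Sigma^i$ to zero after $\int_0^t\operatorname{tr}\Sigma^i(\Sigma^i)^\top ds$ reaches $1+\sup\operatorname{tr}\bar D$. This changes $\Sigma^i$ only on the event $\{\operatorname{tr}S^i_1\ge1\}$, whose indicator is negligible.
\end{proof}

\subsection{Identification of the Limit}

Let $Q^N\in\cQ_N(\ell)$, with controls $u^i$ as in \eqref{eq:follmer}. Put $M^i=\int_0^\cdot\Sigma^i(dW^i-u^idt)$. Then
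\begin{equation}\label{eq:decomposition}
X^i_t=X^i_0+\int_0^t(\bar\beta_i+\Sigma^i_su^i_s)\,ds+M^i_t+Y^i_t .
\end{equation}
For use in Section \ref{sec:upper}, we let the particles carry marks. Fix a finite set $E$ and times $0=t_0<\dots<t_n=1$. Let $v^i=(v^i_0,\dots,v^i_{n-1})\in E^n$, where $v^i_k$ is a measurable function of $\bX_{\cdot\wedge t_k}$. Define
\[
\Theta^N=\frac1N\sum_i\delta_{(X^i,M^i,v^i)} .
\]

\begin{lem}\label{lem:identify}
The laws of $\Theta^N$ under $Q^N$ are tight. If $\Theta$ is a limit in law along a subsequence, then almost every realization of $\Theta$ has the following property. Under it, the coordinates $(X,M,v)$ satisfy
\[
X_0\sim\nu_0,\qquad M_t=\int_0^t\bar B(X_s,\Law X_s)\,dW_s,
\]
where $W$ is a Brownian motion for the filtration $\mathcal F_t=\sigma(X_{\cdot\wedge t},M_{\cdot\wedge t},(v_k)_{t_k\le t})$.
\end{lem}

\begin{proof}
For tightness it suffices to consider the law of $(X^i,M^i)$ with $i$ chosen uniformly at random. The first component is tight by \eqref{eq:holder} and \ref{H1}. By Proposition \ref{prop:martingale}, the bracket of the second is uniformly close, in probability, to a process with a fixed Lipschitz constant. So the second component is tight \cite[Theorem VI.4.13]{JS}. Since the brackets are bounded, we also have $\E^{Q^N}\|M^i\|_\infty^4\le C$.

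Let $s<t$, and let $\Psi$ be a bounded, continuous, $\mathcal F_s$-measurable function. Write $\Psi^i=\Psi(X^i,M^i,v^i)$. The averages
\[
\frac1N\sum_i\Psi^i\,(M^i_t-M^i_s),\qquad\frac1N\sum_i\Psi^i\Big[(M^i_t-M^i_s)^{\otimes2}-\int_s^t\Sigma^i(\Sigma^i)^\top dr\Big]
\]
have second moments $O(1/N)$, because their terms are stochastic integrals against independent Brownian motions. By Proposition \ref{prop:martingale}, they still tend to zero in $L^1$ if $\Sigma^i(\Sigma^i)^\top$ is replaced by $\bar D_i$.

The fourth moment bound and the continuity of $\bar D$ allow us to pass to the limit. We do so for a countable determining family of $(s,t,\Psi)$. It follows that, under almost every $\Theta$, the process $M$ is a continuous martingale starting at $0$ with bracket $\int_0^\cdot\bar D(X_s,\Law X_s)\,ds$. By L\'evy's theorem, $W=\int\bar B^{-1}dM$ is a Brownian motion. The initial law is given by \ref{H1}.
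\end{proof}

\section{The Laplace Principle Lower Bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $Q^N\in\cQ_N(\ell)$. For every $F\in C_b(\cP(\cX))$,
\[
\liminf_N\Big\{\E^{Q^N}F(\mu^N)+\frac1N\Ent(Q^N|P^N)\Big\}\ge\inf(F+I).
\]
If $\mu^N$ converges in $Q^N$-probability to a deterministic $\theta$, then $\liminf_N\frac1N\Ent(Q^N|P^N)\ge I(\theta)$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:identify} without marks. Pass to a subsequence that realizes the lower limit, along which $\Theta^N\to\Theta$ in law and $\frac1N\Ent(Q^N|P^N)\to\ell_*$. Under a realization of $\Theta$, put
\[
U_t=X_t-X_0-\int_0^t\bar\beta(X_s,\Law X_s)\,ds-M_t .
\]
For a deterministic step function $h:[0,1]\to\R^d$ with rational values and jump times, put
\[
J_h=\int_0^1h\cdot dU-\frac12\int_0^1h\cdot\bar D(X_s,\Law X_s)h\,ds .
\]
For the particles we have, for every $h$,
\[
\int_0^1h\cdot\Sigma^iu^i\,ds-\frac12\int_0^1h\cdot\Sigma^i(\Sigma^i)^\top h\,ds\le\frac12\int_0^1|u^i|^2ds .
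\]
By \eqref{eq:decomposition} and Proposition \ref{prop:martingale}, the left side differs by a negligible array from the value of $J_h$ at $(X^i,M^i)$ under $\Theta^N$. Take the maximum over finitely many $h$, including $h=0$, and truncate it at a fixed level. The resulting functional is bounded and continuous, so we may average over $i$ and let $N\to\infty$. By \eqref{eq:follmer} and monotone convergence,
\[
\E\int\sup_hJ_h\,d\Theta\le\ell_* .
\]

If $\sup_hJ_h<\infty$ on a path, then $h\mapsto\int h\cdot dU$ is bounded for the $L^2$ norm. So $U$ is absolutely continuous, and $\sup_hJ_h=\frac12\int_0^1|u|^2ds$ with $u=\bar B^{-1}\dot U$. Since $U$ is adapted, $u$ can be chosen progressively measurable. Thus, under almost every $\Theta$, the triple $(X,u,W)$ is a weak solution of \eqref{eq:controlled}. Its $X$-marginal $\Theta_X$ therefore satisfies $I(\Theta_X)\le\int\sup_hJ_h\,d\Theta$. Both assertions follow, since $\mu^N\to\Theta_X$ in law.
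\end{proof}

The minimizers in \eqref{eq:gibbs} belong to $\cQ_N(2\|F\|_\infty)$. Hence
\begin{equation}\label{eq:laplacelower}
\liminf_N-\frac1N\log\E e^{-NF(\mu^N)}\ge\inf(F+I).
\end{equation}

\section{The Laplace Principle Upper Bound}\label{sec:upper}

We need an elementary fact about assigning marks to points.

\begin{lem}\label{lem:marks}
Let $\mathcal S$ be Polish, $E$ finite, and $\Gamma\in\cP(\mathcal S\times E)$. If $\frac1N\sum_i\delta_{s^{i,N}}$ converges to the first marginal $\Gamma_{\mathcal S}$, then
\[
\min_{e\in E^N}\rho\Big(\frac1N\sum_i\delta_{(s^{i,N},e_i)},\Gamma\Big)\to0 .
\]
The same holds for random points, with both convergences in probability.
\end{lem}

\begin{proof}
Approximate the conditional law of the mark, in $L^1(\Gamma_{\mathcal S})$, by a continuous probability kernel $\mathsf k$. Draw the $e_i$ independently from $\mathsf k(s^{i,N},\cdot)$. By Chebyshev's inequality, the marked empirical measure converges in probability to $\Gamma_{\mathcal S}\otimes\mathsf k$, which is as close to $\Gamma$ as we wish. This proves the first assertion, also along subsequences. So the minimum is small whenever $N$ is large and the unmarked measure is close to $\Gamma_{\mathcal S}$. This gives the second assertion.
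\end{proof}

\begin{prop}\label{prop:upper}
If $I(\theta)<\infty$, there are measures $Q^N$ such that $\mu^N\to\theta$ in $Q^N$-probability and
\[
\limsup_N\frac1N\Ent(Q^N|P^N)\le I(\theta).
\]
\end{prop}

\begin{proof}
By a diagonal argument, it suffices to prove this with $I(\theta)$ replaced by the cost of a weak solution $(X,u,W)$ of \eqref{eq:controlled} that has law $\theta$ and finite cost.

\emph{Step 1: reduction to a simple total drift.} Let $v=\bar\beta+\bar Bu$ be the total drift. Then
\begin{equation}\label{eq:total}
X_t=X_0+\int_0^tv_s\,ds+\int_0^t\bar B(X_s,\Law X_s)\,dW_s,
\end{equation}
and the cost is
\begin{equation}\label{eq:cost}
\frac12\E\int_0^1\big|\bar B(X_s,\Law X_s)^{-1}\big(v_s-\bar\beta(X_s,\Law X_s)\big)\big|^2ds .
\end{equation}
Choose adapted step processes $v^{(j)}$, each taking finitely many values, with $\E\int_0^1|v^{(j)}-v|^2ds\to0$. The field $\bar B$ is bounded and Lipschitz. So \eqref{eq:total} with $v^{(j)}$ in place of $v$, and the same $X_0$ and $W$, has a unique solution $X^{(j)}$. By Doob's and Gronwall's inequalities,
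\[
\E\|X^{(j)}-X\|_\infty^2\le C\,\E\int_0^1|v^{(j)}-v|^2ds\to0 .
\]
The costs \eqref{eq:cost} converge too, because $\bar B^{-1}$ and $\bar\beta$ are bounded and continuous. By another diagonal argument, we may assume that $v_s=v_k$ on $[t_k,t_{k+1})$. Here $0=t_0<\dots<t_n=1$, and $v_k$ is measurable at time $t_k$ and takes values in a finite set $E\subset\R^d$.

\emph{Step 2: the controls.} Let $\Gamma_k=\Law(X_{\cdot\wedge t_k},v_0,\dots,v_k)$. On $\cX^N$ define marks recursively in $k$: the vector $(v^i_k)_{i\le N}$ is the first element of $E^N$ that minimizes $\rho(\Gamma^N_k,\Gamma_k)$, where
\[
\Gamma^N_k=\frac1N\sum_i\delta_{(X^i_{\cdot\wedge t_k},v^i_0,\dots,v^i_k)} .
\]
These marks are measurable functions of $\bX_{\cdot\wedge t_k}$. Put $v^i_s=v^i_k$ on $[t_k,t_{k+1})$, and
\[
h^i_s=\bar D_i^{-1}(v^i_s-\bar\beta_i),\qquad u^i_s=(\Sigma^i_s)^\top h^i_s .
\]
The $h^i$ are uniformly bounded, so $\int_0^1|u^i|^2ds\le C$. Let $Q^N$ have as its density with respect to $P^N$ the stochastic exponential of $\sum_i\int u^i\cdot dW^i$. Then \eqref{eq:follmer} holds, and $Q^N\in\cQ_N(\ell)$ for some $\ell$.

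We claim that the arrays
\begin{equation}\label{eq:twoarrays}
\int_0^t(dS^i_s)\,h^i_s\qquad\text{and}\qquad\int_0^1h^i_s\cdot(dS^i_s)\,h^i_s
\end{equation}
are negligible. On the event $\{\mu^N\in\cK_\Lambda,\ |X^i_0|+[X^i]\le\Lambda\}$, the function $h^i$ has a deterministic modulus of continuity on each $[t_k,t_{k+1})$. So it is uniformly close to a step function on a fixed fine grid. For step functions the integrals are controlled by $\sup_t|S^i_t|$. The error is small because $S^i$ has total variation at most $C$. By \eqref{eq:holder} and \ref{H1}, the average probability of the complementary events is uniformly small for large $\Lambda$. This proves the claim.

Since $\bar\beta_i+\bar D_ih^i=v^i$, it follows from \eqref{eq:decomposition} that
\[
X^i_t-X^i_0-\int_0^tv^i_s\,ds-M^i_t
\]
is negligible for each $t$. By Lemma \ref{lem:identify}, the coordinates therefore satisfy \eqref{eq:total} under almost every realization of any limit $\Theta$ of $\Theta^N$.

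\emph{Step 3: convergence.} We show by induction that $\Gamma^N_k\to\Gamma_k$ in $Q^N$-probability. For $k=0$ this follows from \ref{H1} and Lemma \ref{lem:marks}.

Suppose it holds for $k$. Under almost every realization of any limit $\Theta$, the vector $(X_{\cdot\wedge t_k},v_0,\dots,v_k)$ has law $\Gamma_k$. It is independent of the increments of $W$ after $t_k$, and
\[
X_t=X_{t_k}+(t-t_k)v_k+\int_{t_k}^t\bar B(X_s,\Law X_s)\,dW_s,\qquad t_k\le t\le t_{k+1}.
\]
These properties determine the law of $(X_{\cdot\wedge t_{k+1}},v_0,\dots,v_k)$. Indeed, once its flow of marginals is fixed, a solution solves an ordinary SDE with Lipschitz coefficients. Two solutions can thus be realized with the same data and the same Brownian motion, and Gronwall's inequality shows that they coincide.

The process of Step 1 has the same properties. So the empirical measure of $(X^i_{\cdot\wedge t_{k+1}},v^i_0,\dots,v^i_k)$ converges in probability to the corresponding law for that process. If $k+1<n$, Lemma \ref{lem:marks} gives $\Gamma^N_{k+1}\to\Gamma_{k+1}$. If $k+1=n$, we have shown that the empirical measure of $(X^i,v^i)$ converges to $\Law(X,v)$. In particular $\mu^N\to\theta$.

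Finally, the second array in \eqref{eq:twoarrays} is bounded and negligible. By \eqref{eq:follmer},
\[
\frac1N\Ent(Q^N|P^N)=\frac1{2N}\sum_i\E^{Q^N}\int_0^1h^i_s\cdot\bar D_i\,h^i_s\,ds+o(1).
\]
The integrand is bounded, and its time integral is continuous in $(X^i,v^i,\mu^N)$. So the right side converges to \eqref{eq:cost}.
\end{proof}

Inserting these measures in \eqref{eq:gibbs} gives
\begin{equation}\label{eq:laplaceupper}
\limsup_N-\frac1N\log\E e^{-NF(\mu^N)}\le\inf(F+I).
\end{equation}

\section{Compactness of Level Sets}\label{sec:level}

\begin{lem}\label{lem:level}
For each $s<\infty$, the set $\{I\le s\}$ is a closed subset of some $\cK_\Lambda$.
\end{lem}

\begin{proof}
Let $I(\theta)\le s$. Proposition \ref{prop:upper}, the bound \eqref{eq:holder} and Fatou's lemma give $\int[\phi]^2d\theta\le C(1+s)$. Also $\theta_0=\nu_0$.

Now let $\theta^j\to\theta$ with $I(\theta^j)\le s$. Apply Proposition \ref{prop:upper} to each $\theta^j$, and let $j\to\infty$ slowly with $N$. This gives measures $Q^N$ under which $\mu^N\to\theta$ in probability and $\limsup_N\frac1N\Ent(Q^N|P^N)\le s$. By Proposition \ref{prop:lower}, $I(\theta)\le s$.
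\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:laplacelower}, \eqref{eq:laplaceupper} and Lemma \ref{lem:level}, the Laplace principle holds with the good rate function $I$. This is equivalent to the LDP \cite[Section 1.2]{DE}.

Suppose that $\mu^N_0\to\nu_0$ in $\W_p$ with $1\le p<2$. Since $\|\phi\|_\infty\le|\phi_0|+[\phi]$, the function $\|\phi\|_\infty^p$ is uniformly integrable over each $\cK_\Lambda$. So these sets are compact for $\W_p$. They contain the level sets of $I$, and by Corollary \ref{cor:tight} the sequence $\mu^N$ is exponentially tight for $\W_p$. The LDP therefore passes to the finer topology \cite[Lemma 4.1.5 and Corollary 4.2.6]{DZ}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

Under \ref{H1}--\ref{H3}, homogenization of one frozen particle in the sense of \ref{H4} determines the large deviations of the whole system. This settles the fully coupled periodic case left open in \cite{BS}, and extends the LDP to almost periodic and random environments. Theorem \ref{thm:sharp} shows that resonances can change even the law of large numbers if either the Lipschitz dependence on $\mu$ or the continuity of $\nabla_xf$ is dropped.

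Several questions remain. We use the $C^\gamma$ condition in \ref{P2} only to construct $\pi$ and $a$ with the regularity required by \ref{S}, and we do not claim that it is necessary. Our proofs require bounded coefficients and uniform ellipticity. They do not cover random environments whose invariant density or stream matrix is unbounded. It would also be natural to allow a merely measurable effective matrix, in which case the limiting particle need not be a semimartingale.

\appendix
\section{The Periodic Generator in Divergence Form}\label{app}

Writing a centered periodic generator in divergence form is a classical device; see \cite{JKO}. We need to control its dependence on the parameters.

\begin{prop}\label{prop:periodic}
Assumptions \ref{P1} and \ref{P2} imply \ref{S} with $\Omega=\T^d$.
\end{prop}

\begin{proof}
Let $\cL=\frac12A:\nabla_y^2+f\cdot\nabla_y$. All bounds below are uniform in $(x,\mu)$. Since $A$ is Lipschitz in $y$, the adjoint
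\[
\cL^*p=\dv\big(\tfrac12A\nabla p+(\tfrac12\dv A-f)p\big)
\]
is in divergence form with bounded coefficients. By Harnack's inequality, $C^{-1}\le\pi\le C$.

Let $H^{s,q}$ be the Bessel potential spaces on $\T^d$, with $1<q<\infty$, and let the subscript $0$ indicate mean zero. We claim that $\cL^*:H^{s,q}_0\to H^{s-2,q}_0$ has a uniformly bounded inverse for $0\le s\le1$.

For $s=0$, this is dual to the fact that $\cL:W^{2,q'}/\R\to L^{q'}/\R$ is an isomorphism. The bound is uniform because $(f,A)$ ranges in a compact subset of $C(\T^d)$ with uniform ellipticity. For $s=1$, the claim follows from the case $s=0$, the standard estimate
\[
\|p\|_{W^{1,q}}\le C\big(\|\cL^*p\|_{W^{-1,q}}+\|p\|_{L^q}\big),
\]
and the method of continuity. Complex interpolation gives the remaining values of $s$.

Fix $0<s<\gamma'<\gamma$ and $q>d/s$. Then $H=H^{s,q}$ is an algebra, and $C^{\gamma'}\subset H\subset C(\T^d)$. Call a function of $(x,\mu)$ with values in a Banach space \emph{regular} if it is bounded, continuous and Lipschitz, and has a jointly continuous derivative in $x$. By \ref{P1} and \ref{P2}, $f$ is regular in $C(\T^d)$. The functions $A$ and $\nabla_xA$ are bounded in $C^\gamma$ and continuous in $C(\T^d)$, hence continuous in $C^{\gamma'}$. So $A$ is regular in $H$.

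The operator
\[
\cL^*p=\tfrac12\sum_{k,l}\partial_k\partial_l(A_{kl}p)-\dv(fp),
\]
viewed as a map from $H$ to $H^{s-2,q}_0$, is a bounded linear function of $(f,A)\in C(\T^d)\times H$. It is therefore regular, and so is its inverse on $H_0$. Hence $\pi=1-(\cL^*)^{-1}\cL^*1$ is regular in $H$.

The vector field $J=2\pi f-\dv(\pi A)$ is regular in $H^{s-1,q}$. It is divergence-free because $\cL^*\pi=0$, and it has mean zero by the centering condition. Put
\[
\mathsf S_{kl}=\Delta^{-1}(\partial_kJ_l-\partial_lJ_k).
\]
This matrix is skew-symmetric and regular in $H$, and $\dv\mathsf S=J$. So $a=\pi A+\mathsf S$ satisfies $\sym a=\pi A$ and $\dv_ya=2\pi f$. Since $H\subset C(\T^d)$, the fields $\pi$ and $a$ have the regularity required in \ref{S}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. 23 (1992).

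\bibitem{BS} Z. W. Bezemek and K. Spiliopoulos, \emph{Large deviations for interacting multiscale particle systems}, Stochastic Process. Appl. 155 (2023); arXiv:2011.03032.

\bibitem{BS2} Z. W. Bezemek and K. Spiliopoulos, \emph{Moderate deviations for fully coupled multiscale weakly interacting particle systems}, arXiv:2202.08403.

\bibitem{BS3} Z. W. Bezemek and K. Spiliopoulos, \emph{Rate of homogenization for fully-coupled McKean--Vlasov SDEs}, arXiv:2202.07753.

\bibitem{BDF} A. Budhiraja, P. Dupuis and M. Fischer, \emph{Large deviation properties of weakly interacting processes via weak convergence methods}, Ann. Probab. 40 (2012).

\bibitem{Ch} L.-P. Chaintron, \emph{Quasi-continuity method for mean-field diffusions: large deviations and central limit theorem}, arXiv:2410.04935.

\bibitem{Da} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987).

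\bibitem{DG} D. A. Dawson and J. G\"artner, \emph{Large deviations from the McKean--Vlasov limit for weakly interacting diffusions}, Stochastics 20 (1987).

\bibitem{DGP} M. G. Delgadino, R. S. Gvalani and G. A. Pavliotis, \emph{On the diffusive-mean field limit for weakly interacting diffusions exhibiting phase transitions}, Arch. Ration. Mech. Anal. 241 (2021).

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{DE} P. Dupuis and R. S. Ellis, \emph{A Weak Convergence Approach to the Theory of Large Deviations}, Wiley, 1997.

\bibitem{DR} P. Dupuis and M. Rousset, \emph{Joint mean-field and Donsker--Varadhan large deviations for general diffusions}, arXiv:2612.26167.

\bibitem{DS} P. Dupuis and K. Spiliopoulos, \emph{Large deviations for multiscale diffusion via weak convergence methods}, Stochastic Process. Appl. 122 (2012).

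\bibitem{Fi} M. Fischer, \emph{On the form of the large deviation rate function for the empirical measures of weakly interacting systems}, Bernoulli 20 (2014).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HLY} W. Hong, W. Liu and S. Yang, \emph{Large deviations for slow-fast mean-field diffusions}, arXiv:2501.11874.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan, \emph{Hydrodynamics and large deviation for simple exclusion processes}, Comm. Pure Appl. Math. 42 (1989).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

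\bibitem{Le} C. L\'eonard, \emph{Girsanov theory under a finite entropy condition}, S\'eminaire de Probabilit\'es XLIV, Springer, 2012.

\bibitem{Lu} E. Lu\c con, \emph{Quenched large deviations for interacting diffusions in random media}, arXiv:1608.06442.

\bibitem{Qu} J. Quastel, \emph{Large deviations from a hydrodynamic scaling limit for a nongradient system}, Ann. Probab. 23 (1995).

\bibitem{Sp} K. Spiliopoulos, \emph{Quenched large deviations for multiscale diffusion processes in random environments}, arXiv:1312.1731.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{WWW} R. Wang, X. Wang and L. Wu, \emph{Sanov's theorem in the Wasserstein distance: a necessary and sufficient condition}, Statist. Probab. Lett. 80 (2010).

\bibitem{ZP} V. V. Zhikov and A. L. Pyatnitskii, \emph{Homogenization of random singular structures and random measures}, Izv. Math. 70 (2006).

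\end{thebibliography}

\end{document}
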